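\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem*{thmp}{Main theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hil}{\mathsf{Hil}}
\newcommand{\CHhat}{\widehat{\mathrm{CH}}_0}
\newcommand{\CHA}{\widehat{\mathrm{CH}}_{0,\A}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\inv}{inv}
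\DeclareMathOperator{\cores}{cores}
\newcommand{\Brv}{\Br_{\mathrm{vert}}}

\begin{document}

\title{Reciprocity laws and zero-cycles on certain fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{\textit{Keywords}: zero-cycle of degree $1$, Hasse principle, weak approximation, Brauer--Manin obstruction}
\thanks{\textit{AMS classification}: 14G25 (11G35, 14C25)}
\maketitle

{\small
\noindent\textsc{R\'esum\'e.}
On donne une preuve courte d'un th\'eor\`eme de Liang sur les z\'ero-cycles des vari\'et\'es fibr\'ees sur une courbe ou sur l'espace projectif. On \'etablit l'\'enonc\'e dual: un caract\`ere des groupes de Chow locaux qui v\'erifie une loi de r\'eciprocit\'e sur assez de fibres provient du groupe de Brauer vertical.

\medskip
\noindent\textsc{Abstract.}
We give a short proof of a theorem of Liang on zero-cycles on varieties fibred over a curve or over projective space. We establish the dual statement: a character of the local Chow groups that satisfies a reciprocity law on enough fibres comes from the vertical Brauer group. No abelianness condition on the degenerate fibres is needed.
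}

\tableofcontents

\section*{Introduction}

Let $k$ be a number field and $X$ a smooth, projective, geometrically integral $k$-variety. The Brauer--Manin pairing is expected to decide which families of local zero-cycles on $X$ can be approximated by global ones. The precise conjecture, due to Colliot-Th\'el\`ene/Sansuc \cite{CTS}, Kato/Saito \cite{KaS} and Colliot-Th\'el\`ene \cite{CT95}, is that the complex
$$(E)\qquad \CHhat(X)\to\CHA(X)\to\Hom(\Br(X),\Q/\Z)$$
is exact (the notation is recalled in \S\ref{conv}).

The fibration method studies this question when there is a dominant morphism $\pi:X\to B$ with geometrically integral generic fibre, and the fibres over some set $H$ of closed points satisfy the Hasse principle or weak approximation. We consider two conditions on the degenerate fibres.

\smallskip
(\textsc{Multiplicity One}) The fibre over each point $\theta\in B$ of codimension $1$ has an irreducible component of multiplicity one.

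(\textsc{Abelian-Split}) Moreover, this component can be chosen so that its field of constants is abelian over $k(\theta)$.
\smallskip

Building on Salberger \cite{Sal}, Colliot-Th\'el\`ene/Skorobogatov/Swinnerton-Dyer \cite{CSS} treated $B=\PP^1$ under (\textsc{Abelian-Split}), with $H$ a dense open subset. Two later developments concern us.

\noindent-- After work of Colliot-Th\'el\`ene \cite{CT00}, Frossard \cite{Fro} and van Hamel \cite{vH}, Wittenberg \cite{Wit} reduced the case of a curve of any genus to that of $\PP^1$ by a Weil restriction. Liang \cite{Liang}, continuing \cite{Liang1,Liang2}, allowed $B$ to be a curve or $\PP^n$, and $H$ to be a generalised Hilbertian subset.

\noindent-- Harpaz and Wittenberg \cite{HW} replaced Dirichlet's theorem, on which Salberger's method rests, by strong approximation on complements of codimension $2$ subsets of affine space. This removed the abelianness condition. For rationally connected fibres they also allow a Brauer--Manin obstruction in the fibres, a case we do not treat.

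Our aim is a short and complete proof of the following statement. Under (\textsc{Abelian-Split}), it is the main theorem of \cite{Liang}.

\begin{thmp}
Let $\pi:X\to B$ be a dominant morphism of smooth, projective, geometrically integral $k$-varieties, with geometrically integral generic fibre $X_\eta$, satisfying \textup{(\textsc{Multiplicity One})}. Assume that

-- either $B=C$ is a curve and $\sha(\Jac(C))$ is finite,

-- or $B=\PP^n$ with $n\geq1$.

\noindent Let $\Hil$ be a generalised Hilbertian subset of $B$.

\textup{(1)} Suppose that for all $\theta\in\Hil$ the fibre $X_\theta$ satisfies the Hasse principle, for rational points or for zero-cycles of degree $1$. Then the Brauer--Manin obstruction is the only obstruction to the Hasse principle for zero-cycles of degree $1$ on $X$.

\textup{(2)} Suppose that for all $\theta\in\Hil$ the fibre $X_\theta$ satisfies weak approximation, for rational points or for zero-cycles of degree $1$. Then it is the only obstruction to weak approximation for zero-cycles of degree $1$ on $X$.

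\textup{(3)} Suppose, in addition to the hypothesis of \textup{(2)}, that $X_\eta$ is geometrically rationally connected. Then it is the only obstruction to strong approximation for zero-cycles of degree $1$ on $X$, and $(E)$ is exact.

In each conclusion $\Br(X)$ may be replaced by the vertical Brauer group $\Brv(X)$.
\end{thmp}

The simplification comes from proving the dual statement. If a family of local cycles cannot be approximated, a character of the local Chow groups separates it from the global cycles. By the hypothesis on the fibres, this character satisfies a reciprocity law. We show that any such character is a Brauer class (Proposition \ref{key}).

Over a curve, this only requires functions that take the value $1$ at the bad points, so ordinary strong approximation on an affine space suffices. The residues of the Brauer class are then supplied by Artin reciprocity. The case of $\PP^n$ follows from that of a line in one step, and $(E)$ follows by compactness.

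In comparison with \cite{Liang}, there is no auxiliary prime given by Dirichlet's theorem, no Weil restriction and no induction on $n$, and no earlier fibration theorem is quoted. In comparison with \cite{HW}, we do without the hypercohomological duality between $\Pic_+$ and $\Br_+$, the formal lemma within a fixed divisor class, strong approximation off codimension $2$ subsets, and the reduction from completed Chow groups to families of cycles. The results we quote are stated in \S\ref{conv} and \S\ref{secE}. As in the earlier proofs, they include Saito's theorem for the base curve and, for (3), a local theorem on $\CH_0$ at almost all places.

Several ingredients are borrowed. Prescribing the values of a function at the bad points, while leaving it free at one totally split place, is part of Salberger's device \cite{Sal,CSS}; its Riemann--Roch form is in \cite{CT00}. Picard groups with a modulus, and moving cycles along an auxiliary curve, are used in \cite{Wit,HW}. Proposition \ref{cft} is a relative of the duality theorem of \cite[\S5]{Wit}, which builds on \cite{vH}; we prove it directly. Variants of Lemma \ref{hilbert} are in \cite{Liang1} and \cite[\S6]{HW}. In \S\ref{secP}, the lines through a point come from \cite{WitLNM,Liang2}, and the specialisation of Brauer classes from \cite{Har}.

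In \S\ref{secchar} we state Proposition \ref{key} and deduce (1) and (2). We prove it for $B=C$ in \S\ref{secC} and for $B=\PP^n$ in \S\ref{secP}. Assertion (3) is proved in \S\ref{secE}.

\section{Conventions and reminders}\label{conv}

\textbf{Conventions.}
A \emph{fibration} is a dominant morphism of smooth, projective, geometrically integral varieties with geometrically integral generic fibre. In characteristic $0$, (\textsc{Multiplicity One}) says that each fibre in codimension $1$ contains a point at which $\pi$ is smooth. The group $\Brv(X)$ is $\Br(X)\cap\pi^*\Br(k(B))$. We write $\Omega_k$ for the set of places of $k$ and $X_v$ for $X\times_kk_v$. ``Almost all'' means all but finitely many. At an archimedean place $v$, a \emph{norm} is the push-forward of a cycle defined over $\bar k_v=\CC$.

\smallskip
\textbf{The Brauer--Manin pairing.}
For a Brauer class $A$ and a local zero-cycle $z=\sum n_PP$, put
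$$\langle A,z\rangle_v=\sum n_P\inv_v\cores_{k_v(P)/k_v}A(P)\in\Q/\Z.$$
The Brauer--Manin pairing is $\sum_v\langle A,z_v\rangle_v$. Let $G_v=G_v(X)$ be $\CH_0(X_v)$ if $v$ is finite, and the quotient of $\CH_0(X_v)$ by the norms if $v$ is archimedean. In the second case $G_v$ is killed by $2$. The first two terms of $(E)$ are
$$\CHhat(X)=\varprojlim_m\CH_0(X)/m,\qquad
\CHA(X)=\varprojlim_m\Big(\prod_vG_v\Big)/m=\varprojlim_{S,m}\prod_{v\in S}G_v/m,$$
where $S$ runs over the finite sets of places. We give $\CHA(X)$ the topology of the last inverse limit, each term being discrete.

\smallskip
\textbf{The Hasse principle and weak/strong approximation.}
Consider families $(z_v)_{v\in\Omega_k}$ of local zero-cycles of degree $1$. The \emph{Hasse principle} says that if there is such a family, then $X$ has a zero-cycle of degree $1$. \emph{Weak} (resp.\ \emph{strong}) \emph{approximation} says that for each such family, each $m>0$ and each finite $S\subset\Omega_k$ (resp.\ for $S=\Omega_k$), some global zero-cycle of degree $1$ equals $z_v$ in $\CH_0(X_v)/m$ for all $v\in S$. The Brauer--Manin obstruction is \emph{the only obstruction} to one of these properties if the property holds for the families orthogonal to $\Br(X)$.

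\smallskip
\textbf{Generalised Hilbertian subsets.}
Let $T$ be a smooth integral $k$-variety and $Z\to U$ a finite \'etale cover of a dense open subset, with $Z$ integral. The closed points of $U$ with connected fibre form a \emph{generalised Hilbertian subset} of $T$. Shrinking $U$ only weakens the hypotheses of the main theorem. We therefore assume that the fibres of $\pi$ over $\Hil$ are smooth and geometrically integral.

Let $\Lambda$ be an affine space over $k$, and $\A_k^{v_0}$ the ring of ad\`eles away from a place $v_0$. We use Hilbert's irreducibility theorem in this form: \emph{for a connected finite \'etale cover of a dense open subset of $\Lambda$, the $k$-points with connected fibre are dense in $\Lambda(\A_k^{v_0})$.} Indeed, the other $k$-points form a thin set. It can be avoided by congruences at finitely many arbitrarily large primes (\cite[\S\S3.3, 3.6]{Serre}; see also \cite[Theorem 1.3]{Eke}), and $\Lambda$ satisfies strong approximation away from $v_0$.

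\begin{lem}\label{hilbert}
Let $\Hil$ be a generalised Hilbertian subset of $T$. Let $\Theta\subset\Lambda\times T$ be a closed subscheme that is finite and flat over $\Lambda$ and is a bundle of affine spaces over $T$. Then the $\lambda\in\Lambda(k)$ for which $\Theta_\lambda$ is a reduced closed point belonging to $\Hil$ are dense in $\Lambda(\A_k^{v_0})$.
\end{lem}

\begin{proof}
Let $Z\to U$ define $\Hil$. The schemes $\Theta$ and $\Theta\times_TZ$ are bundles of affine spaces over $T$ and $Z$, so they are integral. Over a dense open subset of $\Lambda$ we have $\Theta_\lambda\subset U$, and both schemes are finite \'etale. If the fibre of $\Theta\times_TZ$ at such a $\lambda$ is connected, then $\Theta_\lambda$ is a point of $\Hil$.
\end{proof}

We shall combine this with the implicit function theorem. If $\lambda_v\in\Lambda(k_v)$ and $\Theta_{\lambda_v}=\Spec E$ is reduced, then for $\lambda$ near $\lambda_v$ the $k_v$-scheme $\Theta_\lambda$ is again isomorphic to $\Spec E$, and the resulting point of $T(E)$ is near the original one.

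\smallskip
\textbf{Quoted results.}
Besides class field theory, the Lang--Weil estimates and the basic properties of residues of Brauer classes, we use the following. In this list, fields have characteristic $0$, and $X$ and the curve $C$ are smooth, projective and geometrically integral.

\begin{enumerate}
\item[(R1)] Any finite set of closed points of $X$ lies on a smooth, projective, geometrically integral curve in $X$, if $\dim X\geq1$ \cite{AK}. In particular, any zero-cycle is rationally equivalent to one supported in a given dense open subset.

\item[(R2)] Over a local field $L$, the map $X(L)\to\CH_0(X)/m$ is locally constant for each $m>0$ \cite[Lemme 1.8]{Wit}.

\item[(R3)] Over $k$, let $X^0\subset X$ be dense and open. If $A\in\Br(X^0)$ vanishes on $X^0(k_v)$ for almost all $v$, then $A\in\Br(X)$ \cite[Th\'eor\`eme 2.1.1]{Har}.

\item[(R4)] Over $k$, if $\sha(\Jac(C))$ is finite, then $(E)$ is exact for $C$ (Saito \cite{Saito}; see \cite[Remarques 1.1 (iv)]{Wit}).

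\item[(R5)] One has $H^3(k,\bar k^*)=0$. For an abelian variety $J$ over $k$, the map $H^2(k,J)\to\prod_{v\text{ real}}H^2(k_v,J)$ is injective \cite[I.4.21, I.6.26(c)]{Milne}.

\item[(R6)] Over $\R$, a locally constant function with values $\pm1$ on the complement of a finite subset of $C(\R)$ is, outside finitely many points, the sign of a rational function (Witt \cite{Witt}).

\item[(R7)] Over a field $F$, let $M\subset C$ be a finite closed subset, $A\in\Br(C\setminus M)$, and $f$ a rational function invertible along $M$. With a suitable sign convention for the residues $\partial_P$, the value of $A$ on $\dv f$ is $\sum_{P\in M}\cores_{F(P)/F}(\partial_PA,f(P))$. This is Weil reciprocity \cite[Proposition 2.2]{Rost} for the cup product of $A$ and $f$.
\end{enumerate}

\section{Characters and reciprocity}\label{secchar}

A \emph{character} of $X$ is a family $\varphi=(\varphi_v)$ of homomorphisms $\varphi_v:G_v\to\Q/\Z$ that are killed by a common positive integer and are zero for almost all $v$. Equivalently, $\varphi=\sum_v\varphi_v$ is a continuous homomorphism of finite order from $\CHA(X)$ to the discrete group $\Q/\Z$. Every $A\in\Br(X)$ \emph{defines} a character, namely $(\langle A,\cdot\rangle_v)$.

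For a finite extension $L/k_v$ and $x\in X(L)$, let $\varphi(x)$ be the value of $\varphi_v$ on the push-forward of $[\Spec L]$ to $X_v$. By (R2) this is a locally constant function of $x$. We say that $\varphi$ \emph{satisfies reciprocity over} $\Hil$ if
$$\sum_{w\in\Omega_{k(\theta)}}\varphi(x_w)=0\qquad\text{for all }\theta\in\Hil\text{ and all }(x_w)\in\prod_wX_\theta(k(\theta)_w).$$

\begin{prop}\label{key}
Let $\pi:X\to B$ be a fibration satisfying \textup{(\textsc{Multiplicity One})}, where $B$ is $\PP^n$ or a curve whose Jacobian has finite Tate--Shafarevich group. Any character of $X$ that satisfies reciprocity over a generalised Hilbertian subset of $B$ is defined by a class in $\Brv(X)$.
\end{prop}

The proposition makes no arithmetic assumption on the fibres. We first deduce (1) and (2) from it.

\begin{proof}[Proof of \textup{(1)}]
Let $I$ be the greatest common divisor of the degrees of the closed points of $X$. Put $\varphi_v=\frac1I\deg$ at one finite place, and $\varphi_v=0$ at the others. If $\theta\in\Hil$ and $X_\theta$ has points $x_w$ everywhere locally, then it has a zero-cycle of degree $1$ over $k(\theta)$. Hence $I$ divides $[k(\theta):k]$, and $\sum_w\varphi(x_w)=[k(\theta):k]/I$ is zero in $\Q/\Z$.

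By Proposition \ref{key}, $\varphi$ is defined by a class in $\Brv(X)$. This class takes the value $1/I$ on every family of local zero-cycles of degree $1$. If one such family is orthogonal to $\Brv(X)$, then $I=1$.
\end{proof}

\begin{lem}\label{dense}
Under the hypothesis of \textup{(2)}, every $\hat z\in\CHA(X)$ orthogonal to $\Brv(X)$ lies in the closure of the image of $\CH_0(X)$.
\end{lem}

\begin{proof}
Otherwise there are $S$, $m$ and a homomorphism $\varphi:\prod_{v\in S}G_v/m\to\Q/\Z$ that vanishes on $\CH_0(X)$ but not on $\hat z$. Let $\theta\in\Hil$ and $(x_w)\in\prod_wX_\theta(k(\theta)_w)$. By hypothesis, and by (R2) in the case of rational points, some zero-cycle $z$ on $X_\theta$ equals $x_w$ in the local Chow group modulo $m$ for all $w$ above $S$. Then $\sum_w\varphi(x_w)=\varphi(z)=0$. By Proposition \ref{key}, $\varphi$ is defined by a class in $\Brv(X)$. This contradicts $\varphi(\hat z)\neq0$.
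\end{proof}

Assertion (2) follows from Lemma \ref{dense} and the next lemma, which adjusts the degree and the archimedean places.

\begin{lem}\label{degree}
Let $(z_v)$ be a family of local zero-cycles of degree $1$. Let $S$ be a set of places, possibly infinite, containing a finite place. Suppose that for every $m$ some global zero-cycle equals $z_v$ in $G_v/m$ for all $v\in S$. Then for every $m$ some global zero-cycle of degree $1$ equals $z_v$ in $\CH_0(X_v)/m$ for all $v\in S$.
\end{lem}

\begin{proof}
Let $Q$ be a closed point of $X$, of degree $d$. Take $z$ equal to $z_v$ in $G_v/2md$ for $v\in S$. Then $\deg z\equiv1\pmod{2md}$. After adding a multiple of $2mQ$, we have $\deg z=1$ and $z=z_v$ in $G_v/2m$. If $v\in S$ is archimedean, the class of $z-z_v$ is then the norm of a class of degree $0$, and such classes form a divisible group over $\CC$.
\end{proof}

To prove Proposition \ref{key} it will be enough to work on an open subset.

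\begin{lem}\label{open}
Let $\varphi$ be a character of $X$, let $X^0\subset X$ be dense and open, and let $A\in\Br(X^0)$. If $\varphi_v=\langle A,\cdot\rangle_v$ on $Z_0(X^0_v)$ for all $v$, then $A$ lies in $\Br(X)$ and defines $\varphi$.
\end{lem}

\begin{proof}
Almost all $\varphi_v$ are zero, so $A\in\Br(X)$ by (R3). The equality extends to $\CH_0(X_v)$ by (R1).
\end{proof}

\section{The case where $B=C$ is a curve}\label{secC}

In this section we prove Proposition \ref{key} for $B=C$. Let $\varphi$ be a character, killed by $m$, that satisfies reciprocity over $\Hil$.

Choose a non-empty finite set $M$ of closed points such that $\pi$ is smooth with geometrically integral fibres over $U=C\setminus M$. Put $X^0=\pi^{-1}(U)$. For divisors $y,y'$ on $U$, over any extension of $k$, write $y\sim_My'$ if $y-y'=\dv f$ with $f|_M=1$.

Choose a finite set $S$ of places, containing the archimedean ones, such that $C$ has a smooth projective model $\mathcal C$ over $O_{k,S}$ in which the closure $\mathcal M$ of $M$ is \'etale over $O_{k,S}$. For $v\notin S$, call a divisor on $U_v$ \emph{integral} if the closure of its support in $\mathcal C_{O_v}$ does not meet $\mathcal M$. A divisor on $U$ is integral at almost all places.

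\begin{lem}\label{lift}
\textup{(a)} For almost all $v$, the fibre over every integral closed point $P$ of $U_v$ has a $k_v(P)$-point.

\textup{(b)} For infinitely many $v$, this holds for every closed point $P$ of $U_v$.
\end{lem}

\begin{proof}
Consider a smooth morphism with geometrically integral fibres between schemes of finite type over $\Z$. By the Lang--Weil estimates and Hensel's lemma, it is surjective on $O_L$-points for every $p$-adic field $L$ with $p$ large. For (a), apply this to a model of $X^0\to U$.

For (b), choose a finite extension $k'/k$ over which the points of $M$ are rational and each fibre above them has a geometrically integral component of multiplicity one. Remove from $X_{k'}$ the other components of these fibres and the points where $\pi$ is not smooth. What remains is smooth over $C_{k'}$ with geometrically integral fibres. Apply the same principle to a model of it, take $v$ large and totally split in $k'$, and note that $C(L)=\mathcal C(O_L)$.
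\end{proof}

We enlarge $S$ so that, for $v\notin S$, assertion (a) holds and $\varphi_v=0$. The proof rests on two propositions. The first lets $\varphi$ descend to divisors on $U$ modulo $\sim_M$. The second concerns only the curve.

\begin{prop}\label{vanish}
Let $y\in\Div(U)$, and for each $v$ let $z_v\in Z_0(X^0_v)$ satisfy $\pi_*z_v\sim_My$. Then $\sum_v\varphi_v(z_v)=0$.
\end{prop}

\begin{prop}\label{cft}
Let $\psi_v:\Div(U_v)\to\Q/\Z$, for $v\in\Omega_k$, be homomorphisms killed by a common positive integer. Assume that:

\textup{(i)} $\psi_v(\dv f)=0$ whenever $f|_M=1$;

\textup{(ii)} $\psi_v$ kills the integral divisors for $v\notin S$, and the norms for $v$ archimedean;

\textup{(iii)} $\sum_v\psi_v(y)=0$ for all $y\in\Div(U)$.

\noindent Then there is $A\in\Br(U)$ such that $\psi_v=\langle A,\cdot\rangle_v$ for all $v$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{key} for $B=C$, assuming these two propositions]
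Let $\mathsf D$ be the group of families $(y_v)\in\prod_v\Div(U_v)$ that are integral for almost all $v$. Let $\mathsf Z\subset\prod_vZ_0(X^0_v)$ be its inverse image under $\pi_*$. Let $\mathsf R\subset\mathsf D$ consist of the families for which some $y\in\Div(U)$ satisfies $y_v\sim_My$ for all $v$.

By Proposition \ref{vanish}, $\varphi$ vanishes on the kernel of $\pi_*:\mathsf Z\to\mathsf D/\mathsf R$. Since $\Q/\Z$ is an injective group, there is a homomorphism
$$\psi:\mathsf D/\mathsf R\to\Q/\Z\qquad\text{with}\qquad\psi\circ\pi_*=\varphi.$$
Let $\psi_v$ be its restriction to the factor $\Div(U_v)$.

If $\pi$ has a multisection of degree $e$, then $e\mathsf D\subset\pi_*\mathsf Z$, so $em$ kills $\psi$. By Lemma \ref{lift}(a), a family that is zero on $S$ and integral elsewhere is the image of a family of cycles that is zero on $S$, so $\psi$ kills it. This shows that $\psi=\sum_v\psi_v$ and gives the first half of (ii). The second half holds because $X^0(\CC)\to U(\CC)$ is surjective and $\varphi_v$ kills norms. Conditions (i) and (iii) hold because $\psi$ kills $\mathsf R$.

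Proposition \ref{cft} gives $A\in\Br(U)$ with $\varphi_v=\langle\pi^*A,\cdot\rangle_v$ on $Z_0(X^0_v)$ for all $v$. We conclude by Lemma \ref{open}.
\end{proof}

\subsection{Proof of Proposition \ref{vanish}}

For a divisor $D$ on $U$, let $\Lambda(D)$ be the space of functions $f\in H^0(C,\mathcal O(D))$ with $f|_M=1$. Let $g$ be the genus of $C$. If $\deg D\geq\deg M+2g+1$, Riemann--Roch gives:

\smallskip
\noindent$(*)$ \emph{$\Lambda(D)$ is a non-empty affine space. For each effective geometric divisor $W$ on $U$ of degree $j\leq2$, the condition $D+\dv f\geq W$ defines an affine subspace of codimension $j$.}
\smallskip

\noindent The divisors $D+\dv f$ are effective and supported in $U$. All this remains valid over any field and for non-reduced $M$.

\begin{lem}\label{move}
Let $z,\xi\in Z_0(X^0_v)$, with $\xi$ effective and non-zero. For all large $r$, the cycle $z+r\xi$ is rationally equivalent on $X_v$ to an effective cycle $z'$ on $X^0_v$ such that $\pi_*z'$ is reduced and $\pi_*z'\sim_M\pi_*(z+r\xi)$.
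\end{lem}

\begin{proof}
By (R1), choose a curve $C'\subset X_v$ through the supports of $z$ and $\xi$ and through two points in different fibres. Then $C'\to C_v$ is finite and flat. Apply $(*)$ to $C'$, to $M'=M\times_CC'$ and to the divisor $z+r\xi$. Put $z'=z+r\xi+\dv h$ for a general $k_v$-point $h$ of the resulting affine space.

The divisor $\pi_*z'$ is non-reduced only if $z'\geq p+q$ for a geometric point $(p,q)$ of $C'\times_{C_v}C'$. These pairs form a family of dimension $1$, and each imposes a condition of codimension $2$ on $h$. So $\pi_*z'$ is reduced. Finally, $\pi_*\dv h$ is the divisor of $N_{C'/C_v}(h)$, which equals $1$ on $M$ because $h|_{M'}=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
Fix a closed point $\xi$ of $X^0$. For this proof, enlarge $S$ so that $y$ and $\pi_*\xi$ are integral outside $S$. Let $r$ be a large multiple of $m$, and put $D=y+r\pi_*\xi$ and $\Lambda=\Lambda(D)$. For $v\in S$, Lemma \ref{move} gives an effective cycle $z'_v$ and $f_v\in\Lambda(k_v)$ such that
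$$\varphi_v(z'_v)=\varphi_v(z_v)\qquad\text{and}\qquad\pi_*z'_v=D+\dv f_v\ \text{ is reduced}.$$

The closure $\mathcal D$ of $D$ in $\mathcal C$ is disjoint from $\mathcal M$. We have $H^1(\mathcal C,\mathcal O(\mathcal D-\mathcal M))=0$, since the same vanishing holds on every fibre. The sections of $\mathcal O(\mathcal D)$ equal to $1$ on $\mathcal M$ therefore form a translate $\Lambda_S\subset\Lambda(k)$ of an $O_{k,S}$-lattice. If $v\notin S$ and $f$ lies in the $v$-adic closure of $\Lambda_S$, then $f$ is a section over $\mathcal C_{O_v}$ with no zero on $\mathcal M$, so $D+\dv f$ is integral at $v$.

Choose $v_0\notin S$ as in Lemma \ref{lift}(b). The family of divisors $D+\dv f$ is a closed subscheme of $\Lambda\times U$, finite and flat over $\Lambda$. By $(*)$ it is a bundle of affine spaces over $U$. Lemma \ref{hilbert} gives $f\in\Lambda(k)$ such that

-- $\theta=D+\dv f$ is a closed point belonging to $\Hil$;

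-- $f$ is as close as we like to $f_v$ for $v\in S$;

-- $\theta$ is integral at every $v\notin S\cup\{v_0\}$.

By Lemma \ref{lift}, $X_\theta$ has a local point $x_w$ at each place $w$ not above $S$, and there $\varphi(x_w)=0$.

Now let $v\in S$. Since $\pi_*z'_v$ is reduced, $z'_v$ is a point of $X^0(E_v)$, where $\Spec E_v$ is the divisor $D+\dv f_v$. By the implicit function theorem, $k(\theta)\otimes_kk_v\simeq E_v$ and $\theta$ is close to $\pi(z'_v)$ in $U(E_v)$. As $X^0\to U$ is smooth, $\theta$ lifts to a point $(x_w)_{w|v}\in X^0(E_v)$ close to $z'_v$. Thus $\sum_{w|v}\varphi(x_w)=\varphi_v(z'_v)$.

Reciprocity at $\theta$ now gives $\sum_v\varphi_v(z_v)=\sum_w\varphi(x_w)=0$.
\end{proof}

\subsection{Proof of Proposition \ref{cft}}

Put $k(M)=\prod_{P\in M}k(P)$. For $v\notin S$, consider the semilocal ring of $\mathcal C_{O_v}$ at the closed points of $\mathcal M_{O_v}$. It is factorial, and its units map onto those of its quotient $\mathcal O(\mathcal M_{O_v})$. Hence:

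\smallskip
\noindent$(**)$ \emph{Every class in $\Pic(C_v)$ contains an integral divisor. Every unit of the ring of integers of $k(M)\otimes_kk_v$ is of the form $f|_M$ with $\dv f$ integral.}

\medskip
\emph{Step 1: the residues.}
By (i), the formula $\kappa_v(f|_M)=\psi_v(\dv f)$, for $f$ invertible along $M$, defines a homomorphism $\kappa_v:(k(M)\otimes_kk_v)^*\to\Q/\Z$. It has finite order, so it is continuous. For $v\notin S$ it kills the units, by (ii) and $(**)$. By (iii), $\sum_v\kappa_v$ is an id\`ele class character of $k(M)$ of finite order. Class field theory gives $\chi\in\bigoplus_{P\in M}H^1(k(P),\Q/\Z)$ such that
$$\kappa_v(a)=\inv_v\cores_{k(M)/k}(\chi,a)\qquad\text{for all }v\text{ and }a.$$
Constant functions have trivial divisor, so $\kappa_v$ kills $k_v^*$ for all $v$. By the projection formula and class field theory for $k$, it follows that $\cores_{k(M)/k}\chi=0$.

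\medskip
\emph{Step 2: some $A_0\in\Br(U)$ has residues $\chi$.}
Put $\bar C=C\times_k\bar k$ and $J=\Jac(C)$. Since $H^3(k,\bar k^*)=0$, the group $H^2(k,\bar k(C)^*)$ maps onto $H^2(k,\bar k(C)^*/\bar k^*)$. So the sequence
$$H^2(k,\bar k(C)^*)\to H^2(k,\Div\bar C)\to H^2(k,\Pic\bar C)$$
is exact. Up to sign, its first arrow is the residue map $\Br(k(C))\to\bigoplus_PH^1(k(P),\Q/\Z)$. We must therefore show that the image $\omega$ of $\chi$ in $H^2(k,\Pic\bar C)$ is zero.

Over $k$, and likewise over each $k_v$, the degree gives an exact sequence
$$0\to H^2(k,J)\to H^2(k,\Pic\bar C)\to H^2(k,\Z)=H^1(k,\Q/\Z).$$
The image of $\omega$ on the right is $\cores_{k(M)/k}\chi=0$. By (R5), it is enough to show that $\omega$ vanishes at each real place $v$.

Let $\Sigma$ be the set of real points of $M_v$ at which $\chi$ is non-trivial. Then
$$\kappa_v(a)=\tfrac12\,\#\{P\in\Sigma: a(P)<0\}.$$
The group $H^2(\R,\Pic C_\CC)$ is the group of invariant classes modulo norms, and the image of $\omega$ in it is the class of $\sum_{P\in\Sigma}P$.

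Take a connected component of $C(\R)$; it is a circle. By (R6), some function $f$ is negative on this circle and positive on the others, outside finitely many points. It has even order at every real point, so $\dv f$ is a norm. After multiplying $f$ by $h\bar h$ for a suitable $h\in\CC(C)^*$, we may assume that $\dv f$ is the norm of a divisor on $U_\CC$. By (ii), $\kappa_v(f|_M)=0$. Hence the circle contains an even number of points of $\Sigma$.

As this holds for every circle, (R6) gives a function that changes sign exactly at the points of $\Sigma$. Its divisor is $\sum_{P\in\Sigma}P$ plus a norm. So $\omega$ vanishes at $v$.

\medskip
\emph{Step 3: the unramified part.}
Put $\psi'_v=\psi_v-\langle A_0,\cdot\rangle_v$. By (R7), $\psi'_v$ kills $\dv f$ for every $f$ invertible along $M$, so it factors through $\Pic(C_v)$. For almost all $v$, the class $A_0$ extends to $(\mathcal C\setminus\mathcal M)_{O_v}$ and so vanishes on integral divisors. For these $v$ we get $\psi'_v=0$ from $(**)$. At archimedean places $\psi'_v$ kills norms. Thus $\psi'$ is a character of $C$. It vanishes on $\Pic(C)$, by (iii) and the reciprocity law for $\Br(k)$, and hence on $\CHhat(C)$.

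By (R4), $\psi'$ vanishes on the annihilator of $\Br(C)$ in $\CHA(C)$. The group $\CHA(C)$ is profinite, since $\Pic(C_v)/j$ is finite for every $j>0$. By Pontryagin duality, any subgroup of its dual is its own double annihilator. So $\psi'$ is defined by some $A_1\in\Br(C)$, and we take $A=A_0+A_1$.\qed

\section{The case where $B=\PP^n$}\label{secP}

In this section we prove Proposition \ref{key} for $B=\PP^n$, $n\geq2$. Let $\varphi$ be a character that satisfies reciprocity over $\Hil$. By \S\ref{secC}, it is a Brauer class above each sufficiently general line through a fixed point. We show that, up to constants, these classes all come from one finite group, and then that a single element of this group serves for all lines.

\subsection{Lines through a point}

We may assume that $\Hil$ is defined by $Z\to U$, that $\pi$ is smooth with geometrically integral fibres over $U$, and that $U$ contains the origin $O$ of $\A^n\subset\PP^n$. The formula $(b,t)\mapsto(tb,t)$ defines a morphism $\beta:\A^{n-1}\times\PP^1\to\PP^n$. It contracts $\{t=0\}$ to $O$ and is an open immersion elsewhere. Let $\tilde\pi:\tilde X\to\A^{n-1}\times\PP^1$ be the pull-back of $\pi$. The variety $\tilde X$ is smooth, and its part above $\{t=0\}$ is $\A^{n-1}\times X_O$.

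Put $K=k(\A^{n-1})$. Then $\tilde X_K\to\PP^1_K$ is a fibration satisfying (\textsc{Multiplicity One}). Let $M$ be the finite set of closed points of $\A^1_K$ that $\beta$ does not map into $U$; it does not contain $0$. Choose a finite Galois extension $K'/K$, with embeddings $K(P)\subset K'$ for $P\in M$, such that

-- the fibre over each $P\in M$ has a $K'$-point at which $\tilde\pi$ is smooth;

-- $K'$ contains the algebraic closure $K_1$ of $K$ in $k(Z)$.

\noindent Put $G_P=\Gal(K'/K(P))$.

For a dense open $V\subset\A^{n-1}$, let $V'$, $V_P$ and $V_1$ be its normalisations in $K'$, $K(P)$ and $K_1$. Put $W=(V\times\A^1)\cap\beta^{-1}(U)$ and $Y=\tilde\pi^{-1}(W)$. The following properties hold over the generic point of $V$, so they hold if $V$ is small enough.

(i) $V'\to V$ is \'etale. The complement of $W$ in $V\times\A^1$ is the disjoint union of the $V_P$, embedded by invertible functions $t_P$. Each map $V'\to V_P$ lifts to the smooth locus of $\tilde\pi$.

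(ii) For each $b\in V$, the morphism $\tilde X_b\to\PP^1_{k(b)}$ is a fibration satisfying (\textsc{Multiplicity One}).

(iii) $Z\times_UW\to V$ factors through a morphism to $V_1$ with geometrically integral fibres.

Let $\Hil'\subset V$ be the generalised Hilbertian subset defined by $V'\to V$. For $\chi=(\chi_P)$ in the finite group $\Gamma=\bigoplus_{P\in M}\Hom(G_P,\Q/\Z)$, put
$$A_\chi=\sum_{P\in M}\cores_{V_P\times_VW/W}\big(\chi_P,\,1-t/t_P\big)\in\Br(W).$$
This class is additive in $\chi$ and is zero on $\{t=0\}$. We also write $A_\chi$ for its pull-back to $Y$. We evaluate $\varphi$ on points and cycles of $\tilde X$ by pushing them forward to $X$.

\begin{lem}\label{line}
For each $b\in\Hil'$ there is $\chi\in\Gamma$ such that
$$\sum_w\varphi(x_w)=\sum_w\inv_wA_\chi(x_w)$$
for all $(x_w)\in\prod_wY_b(k(b)_w)$ with $t(x_w)=0$ for almost all $w$.
\end{lem}

\begin{proof}
By push-forward, $\varphi$ induces a character of the $k(b)$-variety $\tilde X_b$. The fibre of $V_1$ at $b$ is connected, so by (iii) the pull-back of $Z$ to $W_b\setminus\{0\}$ is integral. It defines a generalised Hilbertian subset of $\PP^1_{k(b)}$. As $W_b\setminus\{0\}\to U$ is an immersion, the points of this subset are points of $\Hil$, with the same residue fields and the same fibres. By \S\ref{secC}, the induced character is defined by some $A\in\Br(k(b)(t))$ that becomes unramified on $\tilde X_b$.

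The residue of $A$ at a closed point vanishes in the function field of each component of multiplicity one of the fibre. Hence it vanishes on the smooth locus of that fibre. At a point of $W_b$ the fibre is geometrically integral, so the residue is zero.

Since $b\in\Hil'$, the fibre of $V_P$ at $b$ is a single closed point $P_b$, and the fibre of $V'$ is a Galois extension of $k(P_b)$ with group $G_P$. By (i) this extension kills the residue of $A$ at $P_b$, which is thus a character of $G_P$. On the other hand, $A_\chi|_{W_b}$ has residue $\pm\chi_P$ at $P_b$. So for some $\chi$ the class $A-A_\chi|_{W_b}$ lies in $\Br(\A^1_{k(b)})=\Br(k(b))$. The local invariants of this constant class add up to zero.
\end{proof}

\subsection{Passing from the lines to $\PP^n$}

Let $S$ be a finite set of places, containing the archimedean ones, outside which $\varphi_v=0$ and $X_O(k_v)\neq\emptyset$. Let $\mathsf Z$ now be the group of families $(z_v)\in\prod_vZ_0(Y_v)$ such that $\deg z_v$ is independent of $v$ and $z_v$ is supported on $\{t=0\}$ for almost all $v$.

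\begin{lem}\label{glue}
Let $(z_v)\in\mathsf Z$. If $\sum_v\langle A_\chi,z_v\rangle_v=0$ for all $\chi\in\Gamma$, then $\sum_v\varphi_v(z_v)=0$.
\end{lem}

\begin{proof}
Let $S'\supset S$ be a finite set outside which $z_v$ is supported on $\{t=0\}$. Only the places of $S'$ contribute to the sums. Let $m$ kill $\varphi$ and $\Gamma$, and let $\xi$ be a closed point of $Y$.

For $v\in S'$, make $z_v$ effective by adding $m\deg(\xi)$ times its negative part. Then add multiples of $m\xi$ so that these cycles have one degree $d>0$. The sums do not change. Now $z_v$ is the push-forward of a point of $Y(E_v)$, where $E_v$ is an \'etale $k_v$-algebra of degree $d$. Choose an open neighbourhood $\mathcal N_v$ of this point on which the values of $\varphi$ and of all the $A_\chi$, summed over the factors of $E_v$, are constant.

Since $Y\to V$ is smooth, the image of $\mathcal N_v$ in $V(E_v)\subset E_v^{n-1}$ is open. It therefore contains a point whose first coordinate generates $E_v$. This point embeds $\Spec E_v$ in $\A^{n-1}_{k_v}$, with equations
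$$p(u_1)=0,\qquad u_i=q_i(u_1)\quad(2\leq i\leq n-1),$$
where $p$ is monic of degree $d$ and $\deg q_i<d$. The tuples $(p,q_i)$ of this shape form an affine space $\Lambda$. The equations define a subscheme of $\Lambda\times\A^{n-1}$ that is finite and flat over $\Lambda$. Solving for the constant terms shows that it is a bundle of affine spaces over $\A^{n-1}$.

Apply Lemma \ref{hilbert} with $v_0\notin S'$, and then the implicit function theorem. We obtain $b\in\Hil'$ and, for $v\in S'$, isomorphisms $k(b)\otimes_kk_v\simeq E_v$ under which $b$ lifts to a point $(x_w)_{w|v}\in\mathcal N_v$. At the other places $w$ of $k(b)$, choose a local point $x_w$ of $\{b\}\times X_O$; there $\varphi$ and all the $A_\chi$ vanish. For the $\chi$ given by Lemma \ref{line},
$$\sum_{v\in S'}\varphi_v(z_v)=\sum_w\varphi(x_w)=\sum_w\inv_wA_\chi(x_w)=\sum_{v\in S'}\langle A_\chi,z_v\rangle_v=0.$$
\end{proof}

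\begin{proof}[Proof of Proposition \ref{key} for $B=\PP^n$]
By Lemma \ref{glue}, $\varphi$ vanishes on the kernel of the map $\mathsf Z\to\Hom(\Gamma,\Q/\Z)$ given by the $A_\chi$. Since $\Gamma$ is finite, $\varphi$ agrees on $\mathsf Z$ with one $A_\chi$. Put $\delta_v=\varphi_v-\langle A_\chi,\cdot\rangle_v$ on $Z_0(Y_v)$, so that $\sum_v\delta_v$ vanishes on $\mathsf Z$.

Families concentrated at one place show that each $\delta_v$ kills the cycles of degree $0$. For $v\notin S$, it also kills a $k_v$-point of $V\times X_O$, so $\delta_v=0$. Using multiples of these points, any family $(z_v)_{v\in S}$ of cycles of equal degree extends to an element of $\mathsf Z$. Hence $\sum_{v\in S}\delta_v$ vanishes on the kernel of
$$\deg:\prod_{v\in S}Z_0(Y_v)\to\Z^S/\Z(1,\dots,1).$$
So there are $c_v\in\Q/\Z$, for $v\in S$, with $\delta_v=c_v\deg$ and $\sum c_v=0$. For archimedean $v$, the map $\delta_v$ kills the norm of a complex point, so $[\CC:k_v]c_v=0$. Thus some $c\in\Br(k)$ has invariant $c_v$ for $v\in S$ and $0$ elsewhere.

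The class $A_\chi+c$ comes from $\Br(k(\PP^n))$. It agrees with $\varphi$ on the local zero-cycles of $Y\setminus\{t=0\}$, which is a dense open subset of $X$. We conclude by Lemma \ref{open}.
\end{proof}

\section{The exact sequence $(E)$}\label{secE}

In this section $X_\eta$ is geometrically rationally connected, and we prove (3). In view of Lemma \ref{dense}, the point is that the image of $\CHhat(X)$ is closed. We quote one more result.

\begin{enumerate}
\item[(R8)] The map $\pi_*:\CH_0(X_v)\to\CH_0(B_v)$ is injective for almost all $v$. For $B=C$ this is \cite[Corollaire 2.2]{Wit}. For $B=\PP^n$, the variety $X$ is geometrically rationally connected by \cite{GHS}, and the statement is the theorem of Koll\'ar/Szab\'o \cite[Theorem 5]{KS}.
\end{enumerate}

The next lemma is the usual argument of Bloch/Srinivas \cite{BS}; compare \cite[Lemme 2.3]{Wit}.

\begin{lem}\label{exponent}
Over $F=k$ or $F=k_v$, the kernel of $\pi_*:\CH_0(X_F)\to\CH_0(B_F)$ has finite exponent.
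\end{lem}

\begin{proof}
We work over $F$. Choose a closed point of $X_\eta$, of degree $e$. Its closure is a correspondence $\sigma$ from $B$ to $X$. The generic point of $X$ and the chosen point give zero-cycles of degrees $1$ and $e$ on $X_\eta\times_{F(B)}F(X)$. On this geometrically rationally connected variety, classes of degree $0$ are torsion. So for some $e'>0$, the correspondence $e'(e\Delta_X-\sigma\circ\pi)$ is rationally equivalent to a cycle on $D\times X$, with $D\subsetneq X$ closed. By (R1) it acts as zero on $\CH_0(X)$. Hence $ee'$ kills the kernel of $\pi_*$.
\end{proof}

\begin{prop}\label{closed}
The image of $\CHhat(X)$ in $\CHA(X)$ is closed.
\end{prop}

\begin{proof}
The group $\CH_0(B)$ is finitely generated, by the Mordell--Weil theorem. By Lemma \ref{exponent}, $\CH_0(X)\simeq\Z^r\oplus T$ with $T$ of finite exponent. So $\CHhat(X)\simeq\widehat\Z^r\oplus T$, and the image of $\widehat\Z^r$ is compact. In a Hausdorff group, a discrete subgroup is closed, and the sum of a compact set and a closed set is closed. It is therefore enough to show that the image of $T$ is discrete.

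Let $S$ be a finite set containing the archimedean places, at least one finite place, and the exceptions in (R8). For finite $v$ the torsion subgroup of $\CH_0(B_v)$ is finite. By Lemma \ref{exponent}, some $m$ kills the torsion of $G_v$ for all $v\in S$.

Let $z\in T$ vanish in $\prod_{v\in S}G_v/m$. For $v\in S$ we have $z=mu_v$ in $G_v$, and $u_v$ is torsion because $z$ is. So $z=0$ in $G_v$. Since $\CH_0(B)$ injects into $\CH_0(B_v)$ and $S$ contains a finite place, we get $\pi_*z=0$. By (R8), $z$ then vanishes in $G_v$ for $v\notin S$ as well. Thus the image of $T$ meets an open subgroup of $\CHA(X)$ only in $0$.
\end{proof}

\begin{proof}[Proof of \textup{(3)}]
By Lemma \ref{dense} and Proposition \ref{closed}, every element of $\CHA(X)$ orthogonal to $\Brv(X)$ comes from $\CHhat(X)$. Hence $(E)$ is exact. In particular, a family $(z_v)$ of degree $1$ orthogonal to $\Brv(X)$ satisfies the hypothesis of Lemma \ref{degree} with $S=\Omega_k$. This gives strong approximation.
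\end{proof}

\end{document}
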